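\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Nonreal spectrum of indefinite elliptic operators]{Boundedness of the nonreal spectrum of indefinite elliptic operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A theorem of J.~Behrndt states that a second order elliptic operator with an indefinite weight on an unbounded domain has bounded nonreal spectrum, provided that a certain regularity condition holds. A short proof of this theorem is given. It uses only the spectral theorem in Hilbert space and the closed graph theorem, and it yields an explicit bound. For weights of one sign outside a bounded set the same argument works without any regularity condition.
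\end{abstract}

\maketitle

\section{Introduction}

This note deals with the nonreal spectrum of operators generated by differential expressions
\begin{equation}\label{expr}
\cL=\frac1r\,\ell,\qquad
\ell=-\sum_{j,k=1}^n\frac{\partial}{\partial x_j}a_{jk}\frac{\partial}{\partial x_k}+a,
\end{equation}
on a domain $\Omega\subset\dR^n$, where $\ell$ is formally symmetric and uniformly elliptic and the real weight $r$ changes its sign. The Dirichlet realization $A$ of $\ell$ is selfadjoint and bounded from below in $L^2(\Omega)$. The realization $T=r^{-1}A$ of $\cL$ is selfadjoint only with respect to an indefinite inner product. If the essential spectrum of $A$ meets $(-\infty,0]$, it is not even obvious that $T$ has a resolvent point.

Behrndt proved in \cite[Theorem~4.4]{B13} that the nonreal spectrum of $T$ is bounded if there is an isomorphism $W$ of $L^2(\Omega)$ such that $rW$ is positive and $W$ preserves the domain of a fractional power of $A-\nu$, $\nu<\min\sigma(A)$. His proof treats $T$ as a bounded perturbation of a nonnegative operator in a Krein space. That operator is diagonalized by means of Langer's spectral function \cite{L82} and a criterion of \'Curgus and Najman for the regularity of the critical point $\infty$ \cite{C85,CN94}. The resulting block operator matrix for $T$ is then estimated in a new norm. Behrndt, Philipp, and Trunk \cite{BPT13} made this approach abstract and quantitative, and Philipp \cite{P23} extended it to relatively bounded perturbations; see \cite{BPT26} for a recent account. These works also rest on the spectral function and on the regularity of $\infty$. In return they give finer information, such as the sign type of the real spectrum, which is not pursued here.

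Our aim is to prove Behrndt's theorem without any Krein space theory. The idea is easiest to see for an eigenfunction. If $Af=\lambda rf$ with $\lambda\notin\dR$, then $(Af,f)=0$. Hence $f$ is concentrated in a bounded part of the spectrum of $A$ which does not depend on $\lambda$, and by the assumption on $W$ the same is true of $Wf$. But for large $|\lambda|$ the function $rf=\lambda^{-1}Af$ has almost no component in this part of the spectrum. Thus $rf$ and $Wf$ are almost orthogonal, which contradicts the positivity of $rW$.

The closest precursor of this argument is due to Qi and Chen \cite[Theorem~1.3]{QC14}. For regular Sturm--Liouville problems they derive an $H^1$-bound from the classical identity $(Af,f)=0$, and then test the eigenvalue equation with $rf$. In \cite{BCPQ14} the multiplier $r$ is replaced by an absolutely continuous function of the same sign; see also \cite{BST19} for singular problems. Our operator $W$ takes the role of this multiplier. However, $W$ need not preserve the form domain of $A$, so the integration by parts in \cite{BCPQ14,QC14} is not available, and the nonreal spectrum is not known to consist of eigenvalues. What we add is a pair of spectral cut-offs which replaces the integration by parts and applies equally to approximate eigenfunctions.

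Section~\ref{prelim} fixes the notation. Behrndt's theorem is stated and proved in Section~\ref{main}. In Section~\ref{onesign} the same argument is applied to weights which are negative outside a bounded set. This gives the conclusions of \cite[Theorem~5.4]{B13} without the assumptions made there on the resolvent set, the interface, and the regularity of the weight.

\section{Elliptic operators and spectral projections in $L^2(\Omega)$}\label{prelim}

Here we recall the setting of \cite[Section~2]{B13} and note two immediate consequences of the spectral theorem.

\subsection{The operators $A$, $R$, and $T$}
Let $\ell$ in \eqref{expr} be uniformly elliptic, with bounded coefficients $a_{jk}=\overline{a_{kj}}\in C^\infty(\Omega)$ and a real potential $a\in L^\infty(\Omega)$. Let $r$ be real with $r,r^{-1}\in L^\infty(\Omega)$, and denote by $R$ the multiplication by $r$ in $L^2(\Omega)$. We set
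\begin{equation*}
Af=\ell(f),\qquad T=R^{-1}A,\qquad
\dom A=\dom T=\bigl\{f\in H^1_0(\Omega):\ell(f)\in L^2(\Omega)\bigr\}.
\end{equation*}
The operator $A$ is selfadjoint and bounded from below, and $R$ is a selfadjoint isomorphism, where \emph{isomorphism} means a bounded operator with a bounded, everywhere defined inverse. Nothing else about $A$ and $R$ is used before Section~\ref{onesign}, so Theorem~\ref{mainthm} holds for any such pair in a complex Hilbert space. For $\lambda\in\dC$ the operator $A-\lambda R$ is closed on $\dom A$, and
\begin{equation}\label{pencil}
T-\lambda=R^{-1}(A-\lambda R),\qquad (A-\lambda R)^*=A-\bar\lambda R.
\end{equation}

\subsection{Spectral projections of $A$}
Fix $\nu<\min\sigma(A)$ and put
\begin{equation*}
S:=A-\nu,\qquad \cH_s:=\dom S^{s/2},\quad s\in(0,2].
\end{equation*}
For $t>0$ let $P_t$ be the spectral projection of the positive operator $S$ for the interval $(0,t]$, and let $Q_t:=I-P_t$. Then $\ran P_t\subset\cH_s$, and
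\begin{align}
\|P_tAf\|&\le (t+|\nu|)\,\|f\|, && f\in\dom A,\label{low}\\
\|Q_tf\|&\le t^{-s/2}\,\|S^{s/2}f\|, && f\in\cH_s.\label{high}
\end{align}

\section{Nonreal spectrum of indefinite elliptic operators on general domains}\label{main}

The next theorem contains \cite[Theorem~4.4]{B13}. Condition (I) is the same as there. The further hypothesis $\min\sigma_\ess(A)\le0$ made in \cite{B13} is not needed.

\begin{theorem}\label{mainthm}
Suppose that
\begin{itemize}
\item[(I)] for some isomorphism $W$ of $L^2(\Omega)$ and some $s\in(0,2]$, the operator $RW$ is positive and $W\cH_s\subset\cH_s$.
\end{itemize}
Then $\sigma(T)\setminus\dR$ is a bounded set. More precisely, there is $\Lambda>0$ such that every $\lambda\in\dC\setminus\dR$ with $|\lambda|>\Lambda$ belongs to $\rho(T)$, and
$\|(T-\lambda)^{-1}\|\le\|R\|\,|\lambda|/|\Im\lambda|$.
\end{theorem}

\begin{proof}
{\bf 1.} We first choose two cut-off levels $t$ and $u$, independent of $\lambda$. Since $RW$ is a positive isomorphism, there is $c>0$ such that
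\begin{equation}\label{coercive}
(Rf,Wf)=(f,RWf)\ge c\|f\|^2,\qquad f\in L^2(\Omega).
\end{equation}
For each $t>0$ the operator $S^{s/2}WP_t$ is closed, and it is everywhere defined because $W\cH_s\subset\cH_s$. Hence it is bounded, and \eqref{high} gives $\|Q_uWP_t\|\le u^{-s/2}\|S^{s/2}WP_t\|$. In particular,
\begin{equation}\label{tight}
\lim_{u\to\infty}\|Q_uWP_t\|=0\qquad\text{for every }t>0.
\end{equation}
Put $\kappa:=1+|\nu|$ and $\varepsilon:=c/(4\|R\|)$. Fix first $t$ and then $u$ so large that
\begin{equation}\label{choice}
\|W\|\sqrt{\kappa/t}\le\varepsilon\qquad\text{and}\qquad\|Q_uWP_t\|\le\varepsilon,
\end{equation}
and set $\Lambda:=2\|W\|(u+\kappa)/c$.

\vskip 0.2cm\noindent
{\bf 2.} Let $\lambda\in\dC\setminus\dR$, and suppose that for some $f\in\dom A$ with $\|f\|=1$ the function
\begin{equation*}
h:=Af-\lambda Rf\qquad\text{satisfies}\qquad \|h\|\le\frac{|\Im\lambda|}{|\lambda|}.
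\end{equation*}
We claim that $|\lambda|\le\Lambda$. Taking imaginary parts in
\begin{equation*}
\bar\lambda(h,f)=\bar\lambda(Af,f)-|\lambda|^2(Rf,f)
\end{equation*}
shows that $|(Af,f)|\le1$, and hence $\|S^{1/2}f\|^2=(Af,f)-\nu\le\kappa$. By \eqref{high} with $s=1$ we get $\|Q_tf\|\le\sqrt{\kappa/t}$, so \eqref{choice} yields
\begin{equation*}
\|Q_uWf\|\le\|Q_uWP_tf\|+\|W\|\,\|Q_tf\|\le2\varepsilon.
\end{equation*}
On the other hand, \eqref{low} and $\|h\|\le1$ give
\begin{equation*}
|\lambda|\,\|P_uRf\|=\|P_uAf-P_uh\|\le u+\kappa.
\end{equation*}
Inserting these two bounds into \eqref{coercive} we obtain
\begin{equation*}
c\le(Rf,Wf)=(P_uRf,Wf)+(Rf,Q_uWf)\le\frac{\|W\|(u+\kappa)}{|\lambda|}+\frac c2,
\end{equation*}
that is, $|\lambda|\le\Lambda$.

\vskip 0.2cm\noindent
{\bf 3.} The conclusion is standard and the same as in \cite{B13}. Let $\lambda\in\dC\setminus\dR$ with $|\lambda|>\Lambda$. By step~2,
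\begin{equation*}
\|(A-\lambda R)f\|\ge\frac{|\Im\lambda|}{|\lambda|}\,\|f\|,\qquad f\in\dom A,
\end{equation*}
and the same holds with $\bar\lambda$ in place of $\lambda$. Thus the closed operator $A-\lambda R$ is injective with closed range, and its adjoint $A-\bar\lambda R$ is injective. Therefore $A-\lambda R$ is bijective and its inverse has norm at most $|\lambda|/|\Im\lambda|$. The assertions follow from \eqref{pencil}.
\end{proof}

\begin{remark}
The radius $\Lambda$ can be expressed through the data in (I). The number $M:=\|S^{s/2}WS^{-s/2}\|$ is finite by the closed graph theorem, and \eqref{high} implies $\|Q_uWP_t\|\le M(t/u)^{s/2}$. Hence $t=\kappa\|W\|^2/\varepsilon^2$ and $u=t(M/\varepsilon)^{2/s}$ satisfy \eqref{choice}, and one may take
\begin{equation*}
\Lambda=\frac{2\kappa\|W\|}{c}\left(1+\frac{\|W\|^2}{\varepsilon^2}\Bigl(\frac M\varepsilon\Bigr)^{2/s}\right).
\end{equation*}
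\end{remark}

\begin{remark}\label{weaker}
Condition (I) served only to obtain \eqref{coercive} and \eqref{tight}. The conclusion of Theorem~\ref{mainthm} therefore holds whenever some bounded operator $W$ has these two properties.
\end{remark}

\section{Nonreal spectrum for weights of one sign outside a bounded set}\label{onesign}

This section is an application and is not needed for Theorem~\ref{mainthm}. We assume that the measurable set $\Omega_+:=\{x\in\Omega:r(x)>0\}$ is bounded. In \cite[Theorem~5.4]{B13} this case is treated for $\Omega=\dR^n$ and smooth $\partial\Omega_+$. There the discreteness of the nonreal spectrum is obtained under the hypothesis $\rho(T)\neq\emptyset$, and its boundedness under a Sobolev multiplier condition on $r$. With Remark~\ref{weaker} these assumptions can be dropped.

As in \cite{B13}, $\sigma_\ess(T)$ is the set of all $\lambda$ for which $T-\lambda$ is not semi-Fredholm, and a \emph{normal eigenvalue} is an isolated spectral point of finite algebraic multiplicity. We use two textbook facts. First, the Fredholm and semi-Fredholm properties are stable under compact perturbations \cite[Theorem~IV.5.26]{Kato}. Second, if $T-\lambda$ is Fredholm for all $\lambda$ in a connected open set $U$ which meets $\rho(T)$, then $\sigma(T)\cap U$ consists of normal eigenvalues with no accumulation point in $U$ \cite[Theorem~XVII.2.1]{GGK90}.

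\begin{theorem}
Let $\Omega_+$ be bounded. Then $\sigma(T)\setminus\dR$ is a bounded set of normal eigenvalues. It is invariant under complex conjugation and can accumulate only at $\sigma_\ess(T)$. The set $\sigma_\ess(T)$ is real and bounded from above, and it meets $[0,\infty)$ if $\min\sigma_\ess(A)\le0$.
\end{theorem}

\begin{proof}
{\bf 1.} Equip $\dom A$ with the graph norm. By the closed graph theorem it is continuously embedded in $H^1_0(\Omega)$. Let $\chi$ be the multiplication by the indicator function of $\Omega_+$. Extending functions by zero and applying Rellich's theorem on a ball containing $\Omega_+$, we see that $\chi:\dom A\to L^2(\Omega)$ is compact. In particular, $\chi P_t$ is compact in $L^2(\Omega)$.

Let $W:=2\chi-I$ be the multiplication by the sign of $r$. Then $RW=|R|$, so \eqref{coercive} holds with $c=\operatorname{ess\,inf}|r|$. For $u\ge t$ we have $Q_uWP_t=2Q_u\chi P_t$. This tends to zero in norm as $u\to\infty$, since $Q_u\to0$ strongly and $\chi P_t$ is compact. Thus \eqref{tight} holds, and $\sigma(T)\setminus\dR$ is bounded by Remark~\ref{weaker}. Its symmetry follows from \eqref{pencil}.

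\vskip 0.2cm\noindent
{\bf 2.} The operator $B:=-|R|^{-1}A$ is selfadjoint and bounded from above with respect to the equivalent scalar product $(|R|\cdot,\cdot)$, and on $\dom A$ we have
\begin{equation*}
T-\lambda=-W(B-\lambda+2\lambda\chi),\qquad\lambda\in\dC.
\end{equation*}
Since $\chi$ is compact on $\dom A$, the operator $T-\lambda$ is (semi-)Fredholm if and only if $B-\lambda$ is. Hence $\sigma_\ess(T)=\sigma_\ess(B)$ is real and bounded from above, and $T-\lambda$ is Fredholm on the connected open set $U=\dC\setminus\sigma_\ess(B)$. By step~1 this set meets $\rho(T)$. Therefore $\sigma(T)\cap U$ consists of normal eigenvalues which do not accumulate in $U$.

Finally, suppose that $\sigma_\ess(B)\cap[0,\infty)=\emptyset$. Then for some $\delta>0$ the spectral subspace of $B$ for $(-\delta,\infty)$ has finite dimension. Hence
\begin{equation*}
(Af,f)=-(|R|Bf,f)\ge\delta(|R|f,f)\ge\delta c\|f\|^2
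\end{equation*}
on a subspace of finite codimension in $\dom A$. By the min-max principle $\sigma_\ess(A)\subset[\delta c,\infty)$, which proves the last assertion.
\end{proof}

\end{document}
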